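\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\csch}{\operatorname{csch}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\one}{\mathbf 1}
\newcommand{\ep}{\varepsilon}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\rr}{\mathsf r}
\newcommand{\ttt}{\mathsf t}

\begin{document}

\title[The Steklov remainder for the regular tetrahedron]{Power savings and the optimal mean-square exponent in the Steklov Weyl law for the regular tetrahedron}
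\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The remainder $R(L)$ in the two-term Weyl law for the Steklov spectrum of the regular tetrahedron is known to be $o(L)$. We prove that $R(L)=O(L^{2/3+\ep})$, and that the root mean square of $R$ over $[L,2L]$ lies between $cL^{1/2}$ and $C_\ep L^{1/2+\ep}$. Both upper bounds hold for every polyhedron whose surface is tiled by congruent equilateral triangles or by congruent squares. Every polyhedron with rational face angles admits a power saving. The proof compares the counting function with the determinant of an explicit transfer operator for surface waves. Vertex diffraction and guided edge waves enter only as perturbations of rank $O(L^\ep)$. Commutator estimates then control the traces of the transfer operator for up to $L^{1/2}$ edge crossings.
\end{abstract}

\maketitle

\section{The problem and the results}

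A \emph{polyhedron} is a bounded connected Lipschitz domain $\Omega\subset\R^3$ whose boundary is a finite union of polygons. Its Steklov eigenvalues $0=\sigma_0<\sigma_1\le\cdots$ are the eigenvalues of the Dirichlet-to-Neumann operator $\Lambda$, that is, of the problem
\[
\Delta u=0\ \text{ in }\Omega,\qquad \partial_\nu u=\sigma u\ \text{ on }\partial\Omega .
\]
Let $N(L)=\#\{j:\sigma_j<L\}$. For $0<\alpha<2\pi$ put
\begin{equation}\label{eq:calpha}
k_\alpha(v)=\frac{\sinh((\pi-\alpha)v)}{\cosh(\pi v)\sinh(\alpha v)},\qquad c_\alpha=\frac1\pi\int_0^\infty k_\alpha(v)\,dv .
\end{equation}
With $\alpha_e$ the interior dihedral angle at the edge $e$, define the remainder $R$ by
\begin{equation}\label{eq:R}
N(L)=\frac{|\partial\Omega|}{4\pi}L^2+L\sum_e|e|\,c_{\alpha_e}+R(L).
\end{equation}

The leading term is valid on all Lipschitz domains \cite{R}. Girouard, Lagac\'e, Polterovich and Savo \cite{GLPS} proved $R(L)=O(L^{2/3})$ for cuboids by separating variables, and conjectured a two-term law for all polyhedra. For manifolds with edges, Ivrii \cite{I} obtained the leading term with error $O(L)$, and a second term when all edges are reentrant and a nonperiodicity condition holds. Park \cite{P} found the coefficient \eqref{eq:calpha} for $\alpha<\pi$ and proved $R(L)=o(L)$ for the regular tetrahedron. We improve this last result.

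\subsection{The regular tetrahedron}
\begin{theorem}[size of the remainder]\label{thm:tetra}
For the regular tetrahedron of side $a$ and every $\ep>0$,
\begin{equation}\label{eq:pointwise}
N(L)=\frac{\sqrt3\,a^2}{4\pi}L^2+6a\,c_{\arccos(1/3)}L+O(L^{2/3+\ep}).
\end{equation}
Moreover, there is $c>0$ such that for all large $L$
\begin{equation}\label{eq:twosided}
cL^{1/2}\le\frac1L\int_L^{2L}|R(\lambda)|\,d\lambda\le\Big(\frac1L\int_L^{2L}R(\lambda)^2\,d\lambda\Big)^{1/2}\le C_\ep L^{1/2+\ep}.
\end{equation}
\end{theorem}

Thus the exponent of the remainder in mean square is exactly $1/2$, as in the circle problem \cite{H}. In particular $R(L)$ is not $o(L^{1/2})$.

\subsection{Tiled and rational polyhedra}
Call $\Omega$ \emph{tiled} if $\partial\Omega$ is a union of congruent equilateral triangles, or of congruent squares, meeting edge to edge. Examples are the regular octahedron and icosahedron, the truncated tetrahedron, and all Lipschitz polycubes. Call $\Omega$ \emph{rational} if $\partial\Omega$ is a union of simple polygons, meeting edge to edge, whose angles lie in $\pi\mathbb Q$. Neither definition requires convexity or restricts the dihedral angles.

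\begin{theorem}[tiled polyhedra]\label{thm:tiled}
If $\Omega$ is tiled, then for every $\ep>0$
\[
R(L)=O(L^{2/3+\ep}),\qquad \frac1{\sqrt L}\int_L^{L+\sqrt L}R(\lambda)^2\,d\lambda=O(L^{1+\ep}).
\]
\end{theorem}

\begin{theorem}[rational polyhedra]\label{thm:rational}
If $\Omega$ is rational, then $R(L)=O(L^{1-1/(2d+1)+\ep})$ for every $\ep>0$. Here $d$ is the finite rank of the translation group defined in Section~\ref{subsec:develop}.
\end{theorem}

This covers all Platonic, Archimedean and Johnson solids. For the dodecahedron the translations lie in a multiple of $\Z[e^{2\pi i/5}]$, so the remainder is $O(L^{8/9+\ep})$.

The natural conjecture is the pointwise bound $R(L)=O(L^{1/2+\ep})$. We prove it only in mean square. Already for the cube it is a lattice point problem akin to Gauss's. We also obtain no power saving for irrational face angles. Sections~\ref{sec:riesz}--\ref{sec:count} apply to every polyhedron, but the later sections use the finiteness of $d$.

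\subsection{Conventions}
The parameter $L$ is large, and the complex spectral parameter $z$ satisfies $L/4\le\Re z\le4L$ and $|\Im z|\le2$. Real values of $z$ are written $\lambda$. The number $\ep>0$ is arbitrarily small and may change from line to line. Constants depend only on $\Omega$, $\ep$ and the number of derivatives taken, and the exponent in $L^C$ depends only on $\Omega$. The trace norm is $\|\cdot\|_1$, and $O_1(x)$ denotes an operator of trace norm $O(x)$.

\section{Variational localization and the first Riesz mean}\label{sec:riesz}

Let $D$ be $\Omega$ or an infinite wedge of opening $\alpha\in(0,2\pi)$. Write $\Lambda_D$ for its Dirichlet-to-Neumann operator and $H$ for harmonic extension. For an orthonormal basis $(f_j)$ of the range of $\one_{[0,L]}(\Lambda_D)$ put $\varrho_L=\sum_j|Hf_j|^2$. Then
\begin{equation}\label{eq:density}
\varrho_L(x)\lesssim\min\big(L^2,\dist(x,\partial D)^{-2}\big),\qquad L\ge1 .
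\end{equation}
The first bound follows from the maximum principle and the Nash estimate $\|e^{-t\Lambda_D}\|_{L^2\to L^\infty}\lesssim t^{-1}$, $t\le1$; see \cite[Section~2]{P}. The second follows from Dahlberg's theorem \cite{D} that the nontangential maximal function of $Hf$ has $L^2$ norm $O(\|f\|_2)$. In particular $N(L)\lesssim L^2$.

\begin{lemma}[local comparison]\label{lem:local}
If two such domains $D,D'$ coincide near the support of a real, compactly supported Lipschitz function $\chi$, then
\[
\Tr\chi(L-\Lambda_D)_+\chi\le\Tr\chi(L-\Lambda_{D'})_+\chi+\int_D|\nabla\chi|^2\varrho_L\,dx .
\]
Hence the two traces differ by $O(L)$ if $\chi$ is supported in a ball of radius $r\ge1/L$ and $|\nabla\chi|\lesssim1/r$.
\end{lemma}

\begin{proof}
For $u=Hf_j$ we have $\int|\nabla(\chi u)|^2=\Re\langle\Lambda_Df_j,\chi^2f_j\rangle+\int|\nabla\chi|^2|u|^2$. Since $\chi u$ extends $\chi f_j$ to $D'$, Dirichlet's principle gives
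\[
\Re\langle(L-\Lambda_D)f_j,\chi^2f_j\rangle\le\langle\chi(L-\Lambda_{D'})_+\chi f_j,f_j\rangle+\int|\nabla\chi|^2|u|^2 .
\]
Sum over $j$. For the last assertion use \eqref{eq:density} and exchange $D$ and $D'$.
\end{proof}

\begin{proposition}\label{prop:riesz}
For every polyhedron, $\int_0^LR(\lambda)\,d\lambda=O(L\log^2L)$.
\end{proposition}

\begin{proof}
On a wedge let $s$ be the signed distance to the edge along the boundary. By homogeneity the diagonal of $(L-\Lambda_D)_+$ is $L^3\big(\frac1{12\pi}+g(Ls)\big)$ with $g$ bounded, and $g=0$ for a half-space. Let $K\ge1$, and let $\psi$ be supported in $K\le|s|\le4K$ with $|\psi'|\le1/K$. Write $\psi$ as a difference of squares, insert a cutoff of length $K$ along the edge, and compare with a half-space by Lemma~\ref{lem:local} at $L=1$. This gives $\int\psi g\,ds=O(1/K)$. Summing over dyadic scales, we find a constant $b_\alpha$ such that
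\begin{equation}\label{eq:tail}
\int\psi(s/K)g(s)\,ds=b_\alpha\psi(0)+O\big(K^{-1}\log(2K)\big)
\end{equation}
for Lipschitz $\psi$ of compact support, uniformly in bounded families.

We claim that $b_\alpha=c_\alpha/2$. Let $D_\alpha$ be the Dirichlet-to-Neumann operator of $-\Delta+1$ on the plane sector. The Kontorovich--Lebedev computation of \cite[Section~3]{P} does not use $\alpha<\pi$. It gives
\[
D_\alpha^{-1}-D_\pi^{-1}=\frac2{\pi^2}\int_0^\infty\sinh(\pi v)\big(m_\alpha-m_\pi\big)\otimes|K_{iv}\rangle\langle K_{iv}|\,dv,\qquad
m_\alpha=\begin{pmatrix}\coth\alpha v&\csch\alpha v\\ \csch\alpha v&\coth\alpha v\end{pmatrix},
\]
where $\|K_{iv}\|_2^2=\pi^2/(4\cosh\pi v)$. The integral converges in trace norm and has trace $\pi c_\alpha$. After a Fourier transform along the edge, the wedge operator has fibers $\Lambda_{\alpha,k}$, obtained from $|k|D_\alpha$ by dilation. Let $F\in C_c^\infty(0,\infty)$. Krein's trace formula \cite[Chapter~8]{Y} and the identity $\int_0^\infty\partial_bF(k/b)\,dk=\int F$ give
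\[
\frac1{2\pi}\int_\R\Tr\big(F(\Lambda_{\alpha,k})-F(\Lambda_{\pi,k})\big)\,dk=c_\alpha\int F .
\]
Now insert under the trace a cutoff $\psi(2^{-j}s)^2$ with $\psi=1$ near zero. Since $F(x)=\int F''(L)(L-x)_+\,dL$, \eqref{eq:tail} shows that the left side then tends to $2b_\alpha\int F$ as $j\to\infty$. It remains to dominate the integrand. Lemma~\ref{lem:local} holds in each fiber, with densities whose integral against $dk/2\pi$ is $\varrho_L$. On the annulus $|s|\asymp2^i$ its error term therefore has $k$-integral $O(2^{-i})$. The sum over $i$ is an integrable majorant, and the claim follows.

Finally choose a partition of unity $\sum\chi_j^2=1$ near $\partial\Omega$, subordinate to balls whose radius is a small multiple of their distance to the vertices. Stop at radius $1/L$. There are $O(\log L)$ pieces, and those at the vertices contribute $O(L)$ by \eqref{eq:density}. On every other piece $\Omega$ coincides with a wedge or a half-space. By Lemma~\ref{lem:local} and \eqref{eq:tail},
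\[
\int_0^LN=\Tr(L-\Lambda)_+=\frac{|\partial\Omega|}{12\pi}L^3+\frac{L^2}2\sum_e|e|c_{\alpha_e}+O(L\log^2L).\qedhere
\]
\end{proof}

\section{Surface waves on an exact wedge}\label{sec:wedge}

Consider the wedge $0<\phi<\alpha$ in cylindrical coordinates $(r,\phi,t)$. Put $(s,y)=(r\cos\phi,r\sin\phi)$, and let $(s',y')$ be the same with $\alpha-\phi$ in place of $\phi$. A surface wave meets the edge at an angle $\theta\in(0,\pi)$. Define $\tau$ by $\tanh\tau=\sin\theta$, and set $\beta=\pi/\alpha$ and $m=\cos\beta(\frac\pi2+i\tau)$. The reflection and transmission amplitudes will be
\begin{equation}\label{eq:rt}
\rr=R_-\frac{\Re m}m,\qquad \ttt=-iR_-\frac{\Im m}m,\qquad R_-=-\exp\Big(-i\int_0^\infty k_\alpha(v)\sin(4\tau v)\,\frac{dv}v\Big).
\end{equation}
The matrix $\left(\begin{smallmatrix}\rr&\ttt\\ \ttt&\rr\end{smallmatrix}\right)$ is unitary. For $\alpha=\pi$ we have $\rr=0$ and $\ttt=1$.

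Call a function of $\theta$ \emph{admissible} if it is smooth off a set $Z$ of bounded cardinality, and its $j$-th derivative is $O(\dist(\theta,Z)^{-j})$ for each $j\ge0$. The amplitudes are admissible and Lipschitz. Indeed, $k_\alpha$ is even and holomorphic for $|\Im v|<1/2$, and $\bar m/m$ is a smooth function of $\tanh\beta\tau$ with $\beta>1/2$. So all $\tau$-derivatives of $\rr,\ttt$ of positive order are $O(e^{-\tau})$, while $e^{-\tau}\asymp|\cos\theta|=|d\theta/d\tau|$.

Fix a smooth $\psi_0$ equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$.

\begin{proposition}\label{prop:wedge}
If $\dist(\theta,\{0,\pi/2,\pi\})\ge1/L$, the problem $\Delta u=0$, $\partial_\nu u=zu$ on the wedge has a solution in $H^1_{\rm loc}$, holomorphic in $z$, of the form
\[
e^{izt\cos\theta}\Big[\big(e^{-izs\sin\theta}+\rr e^{izs\sin\theta}\big)\psi_0(Ls)e^{-zy}\one_{y\ge0}+\ttt e^{izs'\sin\theta}\psi_0(Ls')e^{-zy'}\one_{y'\ge0}+D_\theta(s,y)\Big].
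\]
The last term satisfies $|\nabla D_\theta|\lesssim L^Cr^{c-1}$ for $r\le1/L$, and for every multi-index $\gamma$
\begin{equation}\label{eq:evan}
|\partial^\gamma D_\theta|\lesssim L^Cr^{-|\gamma|}(1+|\log r|)\,e^{-cLr|\cos\theta|}.
\end{equation}
\end{proposition}

\begin{proof}
We use the Sommerfeld--Malyuzhinets method \cite{Ma}. Note that $1/L\lesssim\tau\lesssim\log L$. For $-\frac\pi2<\Re\zeta<\alpha+\frac\pi2$ put
\[
\Phi(\zeta)=\exp\int_0^\infty\frac{\cos(\tau v)\,[\cosh((\zeta-\alpha/2)v)-1]}{v\cosh(\pi v/2)\sinh(\alpha v/2)}\,dv .
\]
Then $\Phi(\alpha-\zeta)=\Phi(\zeta)$, and
\[
\log\frac{\Phi(-\zeta)}{\Phi(\zeta)}=2\int_0^\infty\frac{\cos(\tau v)\sinh(\zeta v)}{v\cosh(\pi v/2)}\,dv=\log\frac{\cosh\tau+\sin\zeta}{\cosh\tau-\sin\zeta}.
\]
These relations continue $\Phi$ meromorphically. In $-\frac{3\pi}2<\Re\zeta<\alpha+\frac{3\pi}2$ its only possible poles are simple ones at $-\frac\pi2-j\alpha\pm i\tau$, $j\ge0$, and at their images under $\zeta\mapsto\alpha-\zeta$. Put $f_-=\Phi$ and $f_+=\Phi\cos\beta\zeta$. Then $(\cosh\tau+\sin\zeta)f_\pm(\zeta)$ is even, and $f_\pm(\alpha-\zeta)=\mp f_\pm(\zeta)$.

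In closed substrips of the original strip, a contour shift in $v$ gives
\[
(\log\Phi)''=O\big(e^{-c|\Im\zeta-\tau|}+e^{-c|\Im\zeta+\tau|}\big).
\]
Also $(\log\Phi)'\to\pm i\beta$ as $\Im\zeta\to\pm\infty$, by the Dirichlet integral. Hence $|\Phi(\frac\pi2\pm i\tau)|\ge L^{-C}$. Using the functional equation, we also see that $f_\pm=O(L^C)$ at a fixed distance from the poles, and that at each vertical end $f_\pm$ is a constant plus $O(L^Ce^{-c|\Im\zeta|})$.

Let $\mu=zr/\cosh\tau$ and
\[
u_\pm=\frac1{2\pi i}\int_{\mathcal C}e^{\mu\cos(\zeta-\phi)}f_\pm(\zeta)\,d\zeta .
\]
Here $\mathcal C$ consists of the loop from $\phi+\pi+i\infty$ to $\phi-\pi+i\infty$ passing at height $\tau+1$, and its image under $\zeta\mapsto2\phi-\zeta$. The functions $e^{izt\cos\theta}u_\pm$ are harmonic. At $\phi=0$, the expression $(\partial_\nu-z)u_\pm$ is the integral over $\mathcal C$ of an even function, so it vanishes. The condition at $\phi=\alpha$ follows from $u_\pm(r,\alpha-\phi)=\pm u_\pm(r,\phi)$. A constant integrated over one loop gives a multiple of the Bessel function $I_0(\mu)$. Subtracting the limiting constants of $f_\pm$, we get $|\nabla u_\pm|\lesssim L^Cr^{c-1}$ for $r\le1/L$.

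Deform $\mathcal C$ to two vertical lines within $\pi/8$ of $\Re\zeta=\phi\pm\pi$, at a fixed distance from the poles. On them $\Re(\mu\cos(\zeta-\phi))\le-c|\mu|\cosh\Im\zeta$, so their integrals satisfy \eqref{eq:evan}. The poles $-\frac\pi2\mp i\tau$ contribute
\[
\pm2i\coth\tau\;f(\tfrac\pi2\pm i\tau)\,e^{\mp izs\sin\theta-zy},\qquad f=f_+\text{ or }f_- .
\]
They are enclosed when $\phi\le\pi/4$, and only when $\phi\le5\pi/8$. So these terms differ from the corresponding cut-off waves by terms satisfying \eqref{eq:evan}. An enclosed pole with $j\ge1$ contributes $O(L^C)e^{-\mu\sin(\phi+j\alpha\pm i\tau)}$ with $\alpha\le\phi+j\alpha\le5\pi/8$, which also satisfies \eqref{eq:evan}. The poles belonging to the second face are symmetric.

The incoming amplitudes have modulus at least $L^{-C}$. Normalize them to one on the first face. The outgoing amplitudes become $-f_\pm(\frac\pi2-i\tau)/f_\pm(\frac\pi2+i\tau)$, which are $R_-\bar m/m$ and $R_-$ respectively. The average of the two normalized solutions is the required one.
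\end{proof}

\section{Herglotz waves modulo operators of low rank}\label{sec:calculus}

A family of operators depending on $L$ is \emph{tempered} if its norm is $O(L^C)$, and \emph{tiny} if its norm is $O(L^{-M})$ for every $M$. It is \emph{negligible} if it is tempered and, for all $\ep$ and $M$, lies within $O(L^{-M})$ of an operator of rank $O(L^\ep)$. Uniformity in all auxiliary parameters is understood. Between Hilbert spaces, $K\equiv K'$ means that $K-K'$ is negligible. On the circle, $K\approx K'$ means that $K-K'$ is negligible from $L^p$ to $L^q$ whenever $1<q<p<\infty$.

Write $\omega=(\cos\theta,\sin\theta)$ and $\omega^\perp=d\omega/d\theta$. Let $\Pi$ project onto the modes $e^{ij\theta}$, $j\ge0$. For $x,v$ in a bounded part of $\R^2$ put
\[
\cF f(x)=\int_{S^1}e^{izx\cdot\omega}f(\theta)\,d\theta,\qquad P_v=e^{-izv\cdot\omega}\,\Pi\,e^{izv\cdot\omega}.
\]
One should think of $P_v$ as selecting the oriented lines that have $v$ on their left. It is bounded on $L^p$ for $1<p<\infty$, so multiplication by it preserves $\approx$. Let $\ell=L^{-1}\log^2L$. By Taylor's formula, the restriction of $(\cF f,\nabla\cF f)$ to a disc of radius $O(\ell)$ is a negligible operator.

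The kernel of $P_w-P_v$ is the entire function
\begin{equation}\label{eq:kernel}
\frac1{4\pi}\Big(1+i\cot\frac{\theta-\theta'}2\Big)\Big[e^{izx\cdot(\omega'-\omega)}\Big]_{x=v}^{x=w},
\end{equation}
with diagonal $z(w-v)\cdot\omega^\perp/2\pi$. Let $n$ be the right-hand unit normal of the segment from $v$ to $w$, and $\mathbf t$ its unit tangent. Since $(\omega+\omega')\cdot n=\cot\frac{\theta'-\theta}2\,(\omega'-\omega)\cdot\mathbf t$, we have, up to an operator of rank two,
\begin{equation}\label{eq:kirchhoff}
(P_w-P_v)f=\frac1{4\pi i}\int_{[v,w]}\big(e^{-izx\cdot\omega}\,\partial_n\cF f-\cF f\,\partial_ne^{-izx\cdot\omega}\big)\,|dx| .
\end{equation}

\begin{lemma}\label{lem:calc}
Let $I$ be an arc.
\begin{enumerate}
\item[(a)] $[P_v,\varphi]\approx0$ for every admissible multiplier $\varphi$.
\item[(b)] If $(x-v)\cdot\omega^\perp\ge-C\ell$ for all $\omega\in I$ and all $x$ in a bounded set $\mathcal X$, then $(\cF,\nabla\cF)\one_IP_v$ is negligible from $L^p$ to $L^\infty(\mathcal X)$ for $p>1$. The same holds for $1-P_v$ if $(x-v)\cdot\omega^\perp\le C\ell$.
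\item[(c)] If $(w-v)\cdot\omega^\perp\ge0$ on $I$, then $\one_IP_wP_v\approx\one_IP_vP_w\approx\one_IP_v$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We may take $v=0$. By H\"older's inequality, removing the $L^{-M}$-neighborhood of the singular set of $\varphi$ from the input and the output costs $O(L^{-cM})$ from $L^p$ to $L^q$. Cut the rest of the circle into $O(\log L)$ Whitney arcs. On a product of two such arcs, the kernel $(\varphi(\theta)-\varphi(\theta'))/(1-e^{i(\theta-\theta')})$ is smooth on the scale of the arcs. Piecewise polynomial approximation gives the claim.

(b) The function $h=\Pi(e^{izv\cdot\omega}f)$ extends holomorphically to $\Im\theta>0$, with $|h|\lesssim(\Im\theta)^{-1/p}\|f\|_p$ near the real axis. We have $\cF\one_IP_vf(x)=\int_Ie^{iz(x-v)\cdot\omega}h\,d\theta$, and the exponential is bounded on the rectangle over $I$ of height $\log^{-2}L$. Move the integral to the other three sides. The part with $\Im\theta<L^{-M}$ is $O(L^{-cM})\|f\|_p$. The rest is covered by $(\log L)^{O(1)}$ discs whose doubles lie in the upper half-plane. On each, replace $h$ by its Taylor polynomial of degree $L^\ep$. The gradient is treated in the same way, and $1-P_v$ with the lower half-plane.

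(c) By (b) and \eqref{eq:kirchhoff}, $(P_w-P_v)\one_IP_v\approx0$ and $(P_w-P_v)\one_I(1-P_w)\approx0$. Now use (a).
\end{proof}

For an isometry $gx=Ox+\xi$ put $\pi(g)f(\omega)=e^{iz\xi\cdot O\omega}f(O\omega)$, so that $\cF\pi(g)f=(\cF f)\circ g$. Call an operator \emph{smoothing} if it is a sum of boundedly many products of boundedly many operators $P_v$, $\pi(g)$ and admissible multipliers, each product containing a factor $P_w-P_v$.

\begin{lemma}\label{lem:smoothing}
Let $K$ be smoothing. Then $K$ is tempered from $L^q$ to $L^p$ for all $1<p,q<\infty$, and its $j$-th singular value is $O(e^{-cj})$ for $j\ge CL$. If $K\approx0$, then $K\equiv0$ and $\|K\|_1\lesssim L^\ep$. For every arc $I$, the operators $\one_IK$ and $K\one_I$ are within a tiny error of rank $O(L^\ep(1+L|I|))$, and their trace norms obey the same bound.
\end{lemma}

\begin{proof}
The kernel \eqref{eq:kernel} is $O(Le^{CL|\Im\theta|})$ for $|\Im\theta|\le1$. So it is bounded by $CL$, and its Fourier coefficients of order $|j|\ge CL$ are $O(e^{-c|j|})$. This proves the first two claims. If $K\approx0$, then $KK^*$ is negligible on $L^2$, since it factors through $L^4$. Hence so is $K$, and the singular value bound gives the trace norm. For the last claim, commute $\one_I$ to the factor $P_w-P_v$, and expand \eqref{eq:kernel} in Taylor polynomials on subarcs of length $1/L$.
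\end{proof}

\section{The transfer operator and a gluing construction}\label{sec:gluing}

\subsection{The transfer operator}
Cut $\partial\Omega$ into \emph{cells}, which are triangles or squares meeting edge to edge. Sides of dihedral angle $\pi$ are allowed. Place each cell $F$ isometrically in $\R^2$. For a side $e=[v,w]$ of $F$ with outer normal $n_e$, put
\[
\Pi_e=\sgn\big((w-v)\cdot\omega^\perp\big)(P_w-P_v).
\]
The \emph{exit} directions of $e$ are those with $\omega\cdot n_e>0$, and the \emph{entry} directions are the others. Let $\cH=\bigoplus_FL^2(S^1)$. Let $\cH^+$ and $\cH^-$ be the sums, over all pairs $(F,e)$, of $L^2$ of the exit and entry directions. Write $\iota_\pm:\cH\to\cH^\pm$ for restriction.

Two \emph{moves} start from $(F,e)$. \emph{Reflection} has target $F$, amplitude $\rr$, and as its isometry $g$ the reflection in $e$; we omit it when $\alpha_e=\pi$. \emph{Transmission} has as target the neighboring cell $F'$, amplitude $\ttt$, and the isometry $g$ that unfolds $F'$ against $F$ along $e$. Let $S:\cH^+\to\cH^-$ act in each move by multiplication by the amplitude followed by $\pi(g)$. For real $z$ it is unitary. Conjugation by $\pi(g)$ turns $P_{gv}$ into $P_v$, or into $1-P_v$ up to rank one if $g$ reverses orientation. So $S$ intertwines the operators $\Pi_e$ modulo $\approx$.

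For each $F$, cut the circle at the directions parallel to its sides. On a resulting arc $I$, the sides through which lines exit form a chain $w_0,\dots,w_l$, ordered from right to left. To the side $[w_{j-1},w_j]$ assign
\begin{equation}\label{eq:X}
X^I_j=P_{w_j}(1-P_{w_{j-1}})\cdots(1-P_{w_0}).
\end{equation}
This is smoothing, because $P_w(1-P_v)=(P_w-P_v)(1-P_v)$. For real $z$, Pythagoras' theorem gives $\sum_j\|X^I_jf\|^2\le\|f\|^2$. Define $X:\cH\to\cH^+$ by summing $\one_IX_j^I\one_I$ over the arcs, and define $Y:\cH\to\cH^-$ in the same way with the entry sides. With the notation $K^\sharp(z)=K(\bar z)^*$, put
\[
U=Y^\sharp SX,\qquad E=X^\sharp X .
\]
These operators are holomorphic in $z$, bounded and smoothing. For real $z$ we have $\|U\|\le1$ and $0\le E\le1$.

By Lemma~\ref{lem:calc}, on each arc the $P_v$ behave modulo $\approx$ as a chain of commuting projections. So $X\approx(\Pi_e)\iota_+$ and $Y\approx(\Pi_e)\iota_-$. Both $X^\sharp X$ and $Y^\sharp Y$ are $\approx P_{w_l}-P_{w_0}$ on $I$, and $XX^\sharp$, $YY^\sharp$ are $\approx\operatorname{diag}(\Pi_e)$. By Lemma~\ref{lem:smoothing},
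\begin{equation}\label{eq:relations}
E^2\equiv E,\qquad EU\equiv UE\equiv U,\qquad U^\sharp U\equiv UU^\sharp\equiv E,\qquad YU\equiv SX .
\end{equation}

\subsection{Gluing}
Define $\cP(z):H^1(\Omega)\to H^1(\Omega)^*$ by $\langle\cP u,v\rangle=\int_\Omega\nabla u\cdot\nabla v-z\int_{\partial\Omega}uv$.

\begin{proposition}\label{prop:glue}
There are tempered holomorphic families $\mathcal Q:\cH\to H^1$, $\mathcal B:\cH\to(H^1)^*$ and $\mathcal R:H^1\to\cH$ such that
\[
\cP\mathcal Q\equiv\mathcal B(1-U),\qquad \mathcal R\mathcal Q\equiv E .
\]
\end{proposition}

\begin{proof}
Use coordinates $(x,y)$, with $x$ in the plane of $F$ and $y$ along the inner normal. Let $s_e(x)$ be the signed distance to the line of $e$, positive on $F$. For $f=(f_F)\in\cH$ put
\[
u_F=\prod_{e\subset F}\psi_0(Ls_e)\,e^{-zy}\one_{y\ge0}\,\cF f_F(x),\qquad C_{F,e}f_F=\psi_0(Ls_e)\,e^{-zy}\one_{y\ge0}\,\cF f_F(x).
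\]
The first function is smooth on $\Omega$, and the second on the infinite wedge along $e$.

Let $f^\circ$ be $f$ with the directions within $1/L$ of those parallel or normal to a side removed. Superpose the solutions of Proposition~\ref{prop:wedge} with the densities $\iota_+f^\circ$ on the two cells at $e$. This gives an exact solution in the wedge,
\[
\sum_{F\supset e}C_{F,e}(\iota_+f^\circ+S\iota_+f^\circ)_{F,e}+D_ef,
\]
where $D_ef$ collects the terms $D_\theta$. Take disjoint thin spindles around the sides, conical at the endpoints. Let $\eta_e$ be supported in the spindle of $e$ and equal to one on a thinner spindle, with $|\partial^\gamma\eta_e|\lesssim\dist(\cdot,\text{vertices})^{-|\gamma|}$. Multiplication by $\eta_e$ is bounded on $H^1$ by Hardy's inequality. Set
\[
\mathcal Q_0f=\sum_Fu_F+\sum_e\eta_eD_ef,\qquad \mathcal Q=\mathcal Q_0E,\qquad T_{F,e}=\eta_e\cP C_{F,e}.
\]
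Then
\begin{equation}\label{eq:residual}
\cP\mathcal Q_0f=\sum_F\cP u_F-\sum_{F,e}T_{F,e}(\iota_+f^\circ+S\iota_+f^\circ)_{F,e}+\sum_e[\cP,\eta_e]D_ef .
\end{equation}

The last sum is negligible. Indeed, on the part of $\operatorname{supp}\nabla\eta_e$ at distance about $r$ from an endpoint, the distance to $e$ is also about $r$. By \eqref{eq:evan}, all derivatives of $e^{izt\cos\theta}D_\theta$ there, including those in $t$, are $O(L^Cr^{-|\gamma|}(1+|\log r|))$ uniformly in $\theta$. Piecewise polynomial approximation handles the $O(\log L)$ dyadic shells with $r\ge L^{-M}$. By Sobolev's inequality the remaining shells have total norm $O(L^{C-M/3})$.

The function $u_F$ satisfies the boundary condition on $F$, and is harmonic where $x$ is at distance more than $2/L$ from $\partial F$. The other cells lying over $F$ satisfy $y\ge c\dist(x,\partial F)$. Hence $\cP u_F$ is tiny outside the $C\ell$-neighborhood of $\partial F$. Inside that neighborhood it agrees with $\sum_eT_{F,e}f_F$, except in balls of radius $O(\ell)$ about the vertices, whose contribution is negligible. Next, $f\mapsto Ef-(Ef)^\circ$ is negligible by Lemma~\ref{lem:smoothing}. Writing $T=\sum T_{F,e}$, we get from \eqref{eq:residual}
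\[
\cP\mathcal Q\equiv T(\iota_--S\iota_+)E .
\]

Up to a tiny error, $T_{F,e}f$ depends only on $(\cF f,\nabla\cF f)$ within distance $C\ell$ of $e$. On the half circle where $w$ lies to the left of $v$ we have $1-\Pi_e=P_v+(1-P_w)$, and symmetrically on the other half. By Lemma~\ref{lem:calc}(b), $T_{F,e}(1-\Pi_e)$ is negligible on every $L^p$. Therefore
\[
\cP\mathcal Q\equiv T(Y-SX)E\equiv TY(1-U),
\]
and we take $\mathcal B=TY$.

To construct $\mathcal R$, let $e=[v,w]$ be a side of $F$, oriented counterclockwise. Choose $b$ on $F$ equal to one near $e$, zero near the other sides, and homogeneous of degree zero near $v$ and $w$. For $u=\cF f$, Green's formula turns the integral in \eqref{eq:kirchhoff} into
\[
\int_F\nabla b\cdot\big(e^{-izx\cdot\omega}\nabla u-u\nabla e^{-izx\cdot\omega}\big)\,dx .
\]
Smoothly removing the $\ell$-discs about $v$ and $w$ is a negligible change. After an integration by parts we have a tempered operator of $u|_F\in L^2(F)$. It involves only points at distance at least $c\ell$ from $\partial F$ and, if the spindles are thin enough, outside all spindles. At those points $\mathcal Q_0f=\cF f_F$ up to a tiny error. Divide by $4\pi i$, restrict to the exit directions of $e$, and sum over $e$. The resulting $\mathcal R$ satisfies $\mathcal R\mathcal Q_0\equiv E$, so $\mathcal R\mathcal Q\equiv E$.
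\end{proof}

\section{From the transfer operator to the counting function}\label{sec:count}

Put $\rho=1-L^{-C_0}$, where $C_0$ is a large constant fixed below. For a trace-class contraction $K$ let
\[
\Theta(K)=-\frac1\pi\Im\Tr\log(1-\rho K)=\frac1\pi\sum_{n\ge1}\frac{\rho^n}n\Im\Tr K^n .
\]
We abbreviate $\Theta(U(\lambda))$ to $\Theta(\lambda)$.

\begin{lemma}\label{lem:saw}
\begin{enumerate}
\item[(a)] If matrices $A,A'$ have positive definite real parts and $A-A'$ has rank $k$, then $|\Im\Tr\log A-\Im\Tr\log A'|\le\pi k$. Hence $\Theta$ changes by at most $k+1$ when a contraction is replaced by another that differs from it by rank $k$ plus a tiny error in trace norm.
\item[(b)] For $T\ge1$ there are numbers $\gamma_n^\pm=O(1/n)$ such that every contraction $K$ within a tiny trace-norm error of rank $k$ satisfies
\[
|\Theta(K)|\lesssim1+\frac kT+\sum_\pm\Big|\sum_{n\le T}\gamma_n^\pm\Tr K^n\Big| .
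\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The polynomial $\det(A+t(A'-A))$ has degree at most $k$ and no zero in $[0,1]$. Each linear factor changes its argument by less than $\pi$ on this interval. The second statement follows by finite-rank approximation.

(b) The function $-\pi^{-1}\arg(1-\zeta)$ is the harmonic extension of the sawtooth function. Selberg's polynomials \cite[Chapter~1]{Mo} majorize and minorize the sawtooth. They have degree at most $T$, mean $O(1/T)$ and coefficients $O(1/n)$. Extend them harmonically to the disc and sum over the nonzero eigenvalues of the finite-rank approximation to $\rho K$.
\end{proof}

\begin{proposition}[almost monotonicity]\label{prop:monotone}
For every polyhedron and every $\ep>0$ there is a set $\cE$ of measure $O(L^{-10})$ such that $Z=R-\Theta$ satisfies
\[
Z(b)-Z(a)\ge-C_\ep L^\ep(1+b-a)\qquad\text{for all }a<b\text{ in }[L/2,3L]\setminus\cE .
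\]
\end{proposition}

\begin{proof}
It suffices to treat $a,b$ in the middle half of the real diameter of a disc $\mathbb D$ of small fixed radius, and then to chain overlapping discs. We choose the endpoints of the diameter outside the spectrum.

\emph{An approximate inverse.} Each value of $E$ and $U$ is within $O(e^{-cL})$ of rank $O(L)$. Interpolate at about $L$ points of the unit circle concentric with $\mathbb D$. This yields a subspace of dimension $O(L^2)$, independent of $z$, that contains the ranges of $E,U,U^\sharp$ on $\mathbb D$ up to tiny errors. We compress to it, so all operators on $\cH$ are now matrices.

Give $H^1$ the inner product defined by $\cP(-1)$. Then $G=\cP^{-1}$ has eigenvalues $(\sigma_j+1)/(\sigma_j-z)$ and $1$. Call $z$ \emph{regular} if $\dist(z,\operatorname{spec}\Lambda)\ge L^{-20}$. At regular points $G$ is tempered, so $M_0=E\mathcal RG\mathcal BE$ satisfies $M_0(1-U)\equiv E$ by Proposition~\ref{prop:glue}. Taking adjoints and using \eqref{eq:relations} gives $(1-U)M_0^\sharp\equiv-U$. Multiplying on the left by $M_0$ gives $M_0^\sharp\equiv-M_0U\equiv E-M_0$. Thus
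\[
M=1-\tfrac12E+\tfrac12(M_0-M_0^\sharp)
\]
satisfies $M(1-U)\equiv1$ at regular points, and $\Re M\ge\frac12$ on the real axis.

For regular real $\lambda$ we have $M(1-\rho U)=1+K_0+K_1$, with $K_0$ of rank $O(L^\ep)$ and $\|K_1\|\lesssim L^{C-C_0}$. Therefore $(1-\rho U)^{-1}-M$ is a matrix of rank $O(L^\ep)$ plus $O(L^{2C-C_0})$. For large $C_0$, Lemma~\ref{lem:saw}(a) gives
\begin{equation}\label{eq:argM}
\Im\Tr\log M(\lambda)=\pi\Theta(\lambda)+O(L^\ep).
\end{equation}

\emph{The total phase.} By \eqref{eq:relations}, $1-E-U$ is unitary modulo negligible operators. Add a constant negligible matrix to make it exactly unitary at the center of $\mathbb D$, and call the sum $V$. Its derivative is bounded by Cauchy's estimate, so $V^{-1}$ is bounded on $\mathbb D$ if the radius is small. Moreover $V(1-U^\sharp)\equiv1-U$.

The derivative $\partial_zP_v=-i[v\cdot\omega,P_v]$ has rank at most two. Hence $V^{-1}V'\equiv U^\sharp U'$ and $U'\equiv Y^\sharp S'X$. If $x_e$ is the midpoint of $e$, then $e^{izx_e\cdot\omega}Se^{-izx_e\cdot\omega}$ does not depend on $z$. Using the diagonal of \eqref{eq:kernel} and the divergence theorem, we find for real $\lambda$, up to $O(L^\ep)$,
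\begin{equation}\label{eq:phase}
\begin{aligned}
\frac{d}{d\lambda}\arg\det V&=\Tr X^*(x_e\cdot\omega)X-\Tr Y^*(x_e\cdot\omega)Y\\
&=\frac\lambda{2\pi}\sum_{F,e}|e|\int_{S^1}(x_e\cdot\omega)(n_e\cdot\omega)\,d\theta=\lambda|\partial\Omega| .
\end{aligned}
\end{equation}

\emph{A determinant of small modulus.} Let $h=\det\big(MV(1-\rho U^\sharp)\big)$. This function is meromorphic, with poles only at eigenvalues. At regular points the matrix is the identity, plus a tempered matrix of rank $O(L^\ep)$, plus $O_1(L^{-1})$. So $\log|h|\lesssim L^\ep$ there. On the real axis the inverse of the matrix is tempered, so $|\log|h||\lesssim L^\ep$ at regular real points. At the other points these bounds hold with $L^2\log(L/\dist(z,\operatorname{spec}\Lambda))$ in place of $L^\ep$.

On the boundary of the lower half-disc, let $u$ equal $\log|h|$ on the diameter and $\max(\log|h|,0)$ on the arc. Let $h_0$ be the outer function of the half-disc with $\log|h_0|=u$; see \cite[Chapters~II--III]{G} for the facts used here. The function $h$ is bounded after multiplication by a polynomial with real zeros, and such a polynomial is outer. Hence $|h/h_0|\le1$ in the half-disc, with equality on the diameter. By the Cauchy--Riemann equations, $\arg(h/h_0)$ is nonincreasing along the diameter.

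The nonregular part of the boundary has length $O(L^{-18})$. So $u$ is the sum of a function bounded by $CL^\ep$ and a function of $L^2$ norm $O(L^{-6})$. By M.~Riesz's theorem, its conjugate function is $O(L^{2\ep})$ on the middle half of the diameter, outside a set of measure $O(L^{-12})$. For regular $a,b$ outside that set,
\begin{equation}\label{eq:argh}
\big[\arg h(\lambda-i0)\big]_a^b\lesssim L^\ep .
\end{equation}

\emph{Counting poles.} Near an eigenvalue $\sigma$ we have $M=iH/(\lambda-\sigma)+O(1)$ with $H$ Hermitian. Let $H$ have $n_+$ positive and $n_-$ negative eigenvalues. The form of $H$ vanishes on the kernel of the residue of $M_0$, so $n_+$ is at most the multiplicity of $\sigma$. Since $\Re M\ge\frac12$, the pole of $\det M$ has order exactly $n_++n_-$. Passing below it changes $\arg\det M$ by $-\pi(n_++n_-)$, whereas $\Im\Tr\log M$ jumps by $\pi(n_+-n_-)$. The difference is $-2\pi n_+$. By \eqref{eq:argM},
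\[
\big[\arg\det M(\lambda-i0)\big]_a^b\ge\big[\pi\Theta-2\pi N\big]_a^b-O(L^\ep).
\]
Also $\arg\det(1-\rho U^*)=\pi\Theta$. Inserting these facts and \eqref{eq:phase} in \eqref{eq:argh} gives
\[
\Big[N(\lambda)-\frac{|\partial\Omega|}{4\pi}\lambda^2-\Theta(\lambda)\Big]_a^b\ge-O(L^\ep).
\]
The linear term in \eqref{eq:R} is absorbed in the error.
\end{proof}

Average this inequality over the intervals of length $\sqrt L$ to the right and to the left of $\lambda$. By Proposition~\ref{prop:riesz}, the averages of $R$ over them are $O(L^{1/2+\ep})$. Hence, for $\lambda\in[\frac23L,\frac52L]\setminus\cE$,
\begin{equation}\label{eq:reduction}
|R(\lambda)|\lesssim L^{1/2+\ep}+|\Theta(\lambda)|+\frac1{\sqrt L}\int_{|\mu-\lambda|\le\sqrt L}|\Theta(\mu)|\,d\mu .
\end{equation}

\section{Branching geometry and developed traces}\label{sec:geometry}

From now on $\Omega$ is rational and $z=\lambda$ is real.

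\subsection{Development}\label{subsec:develop}
Let all the angles be multiples of $\pi/q$. Place each polygon of $\partial\Omega$ in the plane with its edges in directions that are multiples of $\pi/q$, and triangulate it by diagonals. If $\Omega$ is tiled, use instead the tiles as cells and place them in the standard tiling. The isometries of the moves generate a group $\Gamma$. Across a diagonal the only isometry is the identity, so the linear parts of $\Gamma$ form a finite group. The subgroup $\Gamma_0$ of translations has finite index and is therefore isomorphic to some $\Z^d$. This is the number $d$ in Theorem~\ref{thm:rational}.

Choose representatives $\gamma$ of $\Gamma_0\backslash\Gamma$, and call the labeled cells $\gamma F$ the \emph{base cells}. Divide a fundamental arc of the linear group into \emph{basic arcs} $I$ of length less than $\pi/3$, with no direction of a side of a base cell in their interiors. The maps $f\mapsto\pi(\gamma^{-1})f_F|_I$ identify $\cH$ unitarily with a sum of copies of $L^2(I)$, indexed by the basic arcs and the base cells. A move leads from a base cell to the translate of a base cell by some $\xi\in\Gamma_0$, its \emph{label}. It acts by multiplication by its amplitude and by $e^{i\lambda\xi\cdot\omega}$.

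Fix $I$. Extend the amplitudes to the whole circle by a piecewise linear retraction onto $\bar I$. Form $W=Y^*SX$ from the base cells, using the operators \eqref{eq:X} without the cutoffs $\one_I$. This is a smoothing contraction on vector-valued functions on $S^1$, and Lemmas~\ref{lem:calc} and~\ref{lem:smoothing} give
\begin{equation}\label{eq:UW}
U\equiv\bigoplus_I\one_IW\one_I,\qquad \Tr U^n=\sum_I\Tr(\one_IW^n)+O(nL^\ep).
\end{equation}

For a character $\kappa$ of $\Gamma_0$, multiply each move by $\kappa(\xi)$. The twisted $S$ is still unitary, since this multiplies the rows and columns of its blocks by phases. So the twisted $W$ is still a contraction. For a finite sum $K=\sum_\xi\kappa(\xi)K_\xi$ put $\cD K=\sum_\xi\xi\,\kappa(\xi)K_\xi$; this is a derivation. All estimates below are uniform in $\kappa$, and therefore pass to the coefficients $K_\xi$.

\subsection{Words}
Expanding $W^n$ gives a sum over \emph{words} of $n$ moves. A word determines a chain of adjacent triangles or squares in the plane, and its label is the sum of the labels of its moves. Only \emph{closed} words, which end at a translate of their initial base cell, contribute to the trace. A line with direction in $I$ \emph{realizes} a word if it crosses the $n$ sides of the chain.

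Fix $n$, and cut $I$ at all directions joining two vertices of the chain. By Lemma~\ref{lem:calc}, on each piece the operator of the word is $\equiv0$ or $\equiv e^{i\lambda\xi\cdot\omega}\varphi\,(P_w-P_v)$. Here $\varphi$ is the product of the amplitudes, and the realizing lines are those between $v$ and $w$. If they form a strip of width $b(\theta)$, then by \eqref{eq:kernel} a closed word contributes
\begin{equation}\label{eq:word}
\frac\lambda{2\pi}\int_Ib(\theta)\varphi(\theta)e^{i\lambda\xi\cdot\omega}\,d\theta+O(L^\ep)
\end{equation}
to $\Tr(\one_IW^n)$. A word that is never realized is negligible on $I$.

\begin{lemma}\label{lem:geometry}
A segment realizing a word of $n$ moves has length at least $cn-C$. If $\Omega$ is tiled, with side $a$, then the label of a closed word determines its length $n=n(\xi)$. In that case $|\xi|\asymp n$ and $|\xi|^2\in a^2\Z$, and $O(n)$ labels have a given $n$. For triangular tiles, $\xi\cdot\omega\ge|\xi|/2$ on $I$.
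\end{lemma}

\begin{proof}
The sides crossed by a sufficiently short segment all issue from one vertex. The angles between them add up to less than $\pi$, so their number is bounded. In the tiled case, let the families of grid lines have unit normals $n_i$ and spacing $h$. Every move crosses one line, in the sense prescribed by the sign of $\omega\cdot n_i$ on $I$. So $n=h^{-1}\sum_i|\xi\cdot n_i|$, and $\xi$ lies in the closed sector between grid directions that contains $I$. For triangles this sector has angle $\pi/3$.
\end{proof}

\subsection{Commutators}
Let $J=-i\partial_\theta$.

\begin{lemma}\label{lem:comm}
We have $\|JW\|\lesssim L$. After multiplication on both sides by the indicator of an arc of length $\delta\ge1/L$,
\begin{gather*}
W,\ \cD W=O_1(L^{1+\ep}\delta),\qquad [\omega,W]=O_1(L^\ep\delta),\\
[J,W]=\lambda\omega^\perp\cdot\cD W+O_1(L^{1+\ep}\delta),\qquad \partial_\lambda W=i\omega\cdot\cD W+O_1(L^\ep\delta).
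\end{gather*}
\end{lemma}

\begin{proof}
The first two bounds follow from the Fourier decay of \eqref{eq:kernel} and from Lemma~\ref{lem:smoothing}. The commutator $[e^{\pm i\theta},P_v]$ has rank one and is the product of two bounded functions. The other factors of $W$ are bounded on every $L^p$. So by H\"older's inequality, a localized term containing this commutator has trace norm $O(\delta^{1-2/p})=O(L^\ep\delta)$ for large $p$. Now use
\[
[J,P_v]=-\lambda[v\cdot\omega^\perp,P_v],\qquad \partial_\lambda P_v=-i[v\cdot\omega,P_v],\qquad \partial_\lambda S=i\omega\cdot\cD S .
\]
Finally $[J,S]-\lambda\omega^\perp\cdot\cD S$ is bounded because the amplitudes are Lipschitz. It contributes $O_1(L^{1+\ep}\delta)$, since $Y^*$ is smoothing.
\end{proof}

\section{Pointwise trace bounds}

\begin{proposition}\label{prop:trace}
For $1\le n\le L^{1/3}$ and $\xi\in\Gamma_0$,
\[
|\Tr(\one_IW^n)_\xi|\lesssim L^\ep\big((L/n)^{1/2}+n\big).
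\]
\end{proposition}

\begin{proof}
\emph{Short labels.} Let $\omega_0\in I$. By Lemma~\ref{lem:geometry} there is $n_0$ such that every realized word of length $n_0$ has a label with $\xi\cdot\omega_0\ge1$. The other words of that length are negligible on $I$. Choose an orthogonal projection $\Pi_0$ of corank $O(L^\ep)$, independent of $\kappa$, on whose range they are all $O(L^{-10})$ in trace norm. With $k=\lfloor n/n_0\rfloor$,
\[
\one_IW^n=(\one_IW^{n_0}\one_I\Pi_0)^kW^{n-kn_0}+O_1(nL^\ep).
\]
Up to $O_1(1)$, the first term contains only labels with $\xi\cdot\omega_0\ge k-C$. This proves the bound when $|\xi|<k-C$. For bounded $n$ there are finitely many labels, and no closed word with $\xi=0$ is realized, because a line cannot return to a convex cell. So we may assume $|\xi|\gtrsim n$.

\emph{Localization.} Remove from $I$ the $1/L$-neighborhood of its endpoints and the $(Ln)^{-1/2}$-neighborhood of the directions $\pm\xi/|\xi|$. By Lemma~\ref{lem:smoothing} this costs $O(L^\ep(L/n)^{1/2})$. The rest of $\one_I$ is a sum of $O(\log L)$ Whitney bumps $\varphi$. Each has $|\varphi'|\lesssim1/\delta$ and is supported in the middle half of an arc $I'$ of length $\delta\gtrsim1/L$. On $I'$ we have $|\xi\cdot\omega^\perp|\gtrsim n\Delta$ for some $\Delta\ge\max(\delta,(Ln)^{-1/2})$.

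Take $\chi=1-\psi^m$, where $0\le\psi\le1$ vanishes on $\operatorname{supp}\varphi$, equals one outside $I'$, and has $|\psi'|\lesssim1/\delta$. If the fixed integer $m$ is large,
\begin{equation}\label{eq:absorb}
|\chi'|\lesssim\delta^{-1}\big(L^\ep(1-\chi^2)+L^{-1}\big).
\end{equation}
Put $V=W\chi$. Commuting the indicator of $\operatorname{supp}\varphi$ through the $n$ factors gives $\varphi W^n=\varphi V^n+O_1(nL^\ep)$.

\emph{Transverse drift.} Let $h=\varphi/(\lambda\xi\cdot\omega^\perp)$, so that $|h|+\delta|h'|\lesssim(Ln\Delta)^{-1}$. Expand $h[J,V^n]$ by the Leibniz rule. Every factor $W$ is localized to $I'$ on both sides, so Lemma~\ref{lem:comm} applies. Moving $\omega^\perp$ to the far left takes $O(n^2)$ commutators. Thus
\[
h[J,V^n]=h\lambda\omega^\perp\cdot\cD(V^n)-ihWA+O_1\Big(\frac{n^2L^{1+\ep}\delta}{Ln\Delta}\Big),\qquad A=\sum_{j=0}^{n-1}(\chi W)^j\chi'(W\chi)^{n-1-j}.
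\]
Since $W$ is a contraction, telescoping gives
\[
\sum_j\|(1-\chi^2)^{1/2}(W\chi)^jf\|^2\le\|f\|^2,
\]
and the same with $W^*$. By \eqref{eq:absorb} and Cauchy--Schwarz, $\|A\|\lesssim L^\ep/\delta$.

Take the coefficient of $\kappa(\xi)$ and then the trace. The first term on the right becomes $\Tr(\varphi V^n)_\xi$, and the left side becomes $\Tr(ih'V^n)_\xi$. Both $\|h'W\|_1$ and $\|hWA\|_1$ are $O(L^\ep/(n\Delta))$. Hence
\[
|\Tr(\varphi V^n)_\xi|\lesssim L^\ep\Big(\frac1{n\Delta}+n\Big)\lesssim L^\ep\big((L/n)^{1/2}+n\big).\qedhere
\]
\end{proof}

\section{Mean-square trace bounds}

\begin{proposition}\label{prop:meansquare}
If $\Omega$ is tiled, the mean of $\Theta(\lambda)^2$ over any interval of length $\sqrt L$ in $[L/2,3L]$ is $O(L^{1+\ep})$.
\end{proposition}

\begin{proof}
\emph{Narrow sectors.} Put $\delta=L^{-1/2}$. Divide the basic arcs into sectors $\Sigma$ of length about $\delta$, with central directions $\omega_\Sigma$. Let $0\le\chi\le1$ be supported in $\Sigma$ and equal to one except within $1/L$ of its endpoints, with $|\chi'|\lesssim L$. Put $V_\Sigma=\chi W\chi$. Each cut is a negligible change. So by \eqref{eq:UW} and Lemma~\ref{lem:saw}(a),
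\[
\Theta(\lambda)=\Theta\Big(\bigoplus_\Sigma V_\Sigma\Big)+O(L^{1/2+\ep}).
\]
By Lemma~\ref{lem:saw}(b) with $T=\sqrt L$, it suffices to bound the mean square of
\begin{equation}\label{eq:sum}
\sum_{n\le1/\delta}\gamma_n\sum_\Sigma\Tr V_\Sigma^n=\sum_{\Sigma,\xi}\gamma_{n(\xi)}\,b_{\Sigma,\xi}(\lambda)\,e^{i\lambda\xi\cdot\omega_\Sigma},\qquad \gamma_n=O(1/n),
\end{equation}
where $b_{\Sigma,\xi}=e^{-i\lambda\xi\cdot\omega_\Sigma}\Tr(V_\Sigma^{n(\xi)})_\xi$.

\emph{Coefficient bounds.} Fix $\Sigma$ and write $V=V_\Sigma$ and $\vartheta=\omega\cdot\omega_\Sigma^\perp$. On $\Sigma$ we have $\omega^\perp=\omega_\Sigma^\perp+O(\delta)$ and $\omega=\omega_\Sigma+\vartheta\omega_\Sigma^\perp+O(\delta^2)$. The terms containing $\chi'$ are $O_1(L^{1+\ep})$ by Lemma~\ref{lem:smoothing}. Since $L\delta^2=1$, Lemma~\ref{lem:comm} gives
\[
\omega_\Sigma^\perp\cdot\cD V=\lambda^{-1}[J,V]+O_1(L^\ep),\qquad (\partial_\lambda-i\omega_\Sigma\cdot\cD)V=i\lambda^{-1}\vartheta[J,V]+O_1(L^\ep\delta).
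\]
By cyclicity $\Tr V^{n-1}[J,V]=0$. The trace of $V^{n-1}\vartheta[J,V]$ equals $-\Tr[\vartheta,V]JV^{n-1}$ for $n\ge2$, and $\Tr[\vartheta,J]V$ for $n=1$. In both cases it is $O(L^{1+\ep}\delta)$. Therefore, uniformly in $\kappa$,
\[
|\Tr V^n|\lesssim L^\ep/\delta,\qquad|\omega_\Sigma^\perp\cdot\cD\Tr V^n|\lesssim nL^\ep,\qquad|(\partial_\lambda-i\omega_\Sigma\cdot\cD)\Tr V^n|\lesssim nL^\ep\delta .
\]
Put $D_{\Sigma,\xi}=|\xi\cdot\omega_\Sigma^\perp|+n(\xi)\delta$. Parseval's identity in $\kappa$ gives, for each $\Sigma$ and $n$,
\begin{equation}\label{eq:parseval}
\sum_{n(\xi)=n}D_{\Sigma,\xi}^2|b_{\Sigma,\xi}|^2\lesssim n^2L^\ep,\qquad \sum_{n(\xi)=n}|\partial_\lambda b_{\Sigma,\xi}|^2\lesssim n^2\delta^2L^\ep .
\end{equation}

\emph{The large sieve.} Split \eqref{eq:sum} into $O(\log^2L)$ classes with $n(\xi)\asymp K$ and $D_{\Sigma,\xi}\asymp D$, where $K\delta\lesssim1$ and $K\delta\lesssim D\lesssim K$. Put $D_*=\max(1,D)$, and write a class as $\sum_jx_j(\lambda)e^{i\lambda t_j}$.

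There are $O(K^2)$ labels, and each occurs with $O(D/(K\delta))$ sectors. So the number $Q$ of pairs $(\Sigma,n)$ that occur satisfies $Q\lesssim K\delta^{-1}\min(1,D)$. By \eqref{eq:parseval},
\[
\sum_j|x_j|^2+(\delta D_*)^{-2}\sum_j|x_j'|^2\lesssim L^\ep QD^{-2}.
\]
Suppose that at most $m$ of the frequencies $t_j$ lie in any interval of length $\delta D_*$. For constant coefficients, the mean square over an interval of length $1/(\delta D_*)$ is then $O(m\sum|x_j|^2)$; see \cite[Chapter~7]{Mo}. Write $x_j(\lambda)=x_j(\lambda_0)+\int_{\lambda_0}^\lambda x_j'$ and use Minkowski's inequality. The mean square of the class over such an interval, and hence over one of length $\sqrt L$, is
\begin{equation}\label{eq:class}
O(L^\ep mQD^{-2}).
\end{equation}

To bound $m$, note that $|\xi|^2=(\xi\cdot\omega_\Sigma)^2+O(D^2)$. If $\xi\cdot\omega_\Sigma$ lies in an interval of length $\delta D_*$, then $|\xi|^2$ lies in an interval of length $O(K\delta D_*+D^2)=O(D_*^2)$. An integer $k$ has $O(k^\ep)$ representations by the norm form of the square or triangular lattice. So $O(L^\ep D_*^2)$ labels are possible.

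If $D\le1$, this gives $m\lesssim L^\ep D/(K\delta)$, and \eqref{eq:class} is $O(L^\ep\delta^{-2})$. If $D>1$, each label contributes only $O(1)$ sectors to the interval. This is clear when $D\lesssim K\delta$, and otherwise $\theta\mapsto\xi\cdot\omega$ has derivative of size $D$ on the sectors concerned. Then $m\lesssim L^\ep D^2$, and \eqref{eq:class} is $O(L^\ep K/\delta)$. In both cases it is $O(L^{1+\ep})$.
\end{proof}

\section{The remainder estimates}

\subsection{Global assembly}
\begin{proof}[Proof of Theorems~\ref{thm:tiled} and~\ref{thm:rational}]
In the rational case, words of length $n$ have $O(n^d)$ labels. By \eqref{eq:UW}, Proposition~\ref{prop:trace} and Lemma~\ref{lem:saw}(b), for $T\le L^{1/3}$,
\[
|\Theta(\lambda)|\lesssim L/T+L^\ep\big(L^{1/2}T^{d-1/2}+T^{d+1}\big).
\]
Take $T=L^{1/(2d+1)}$. In the tiled case closed words of length $n$ have only $O(n)$ labels, so
\[
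|\Theta(\lambda)|\lesssim L/T+L^\ep\big((LT)^{1/2}+T^2\big).
\]
Take $T=L^{1/3}$. By \eqref{eq:reduction} these bounds pass to $R$ outside $\cE$. They extend to all $\lambda$ because $N$ is monotone and $|\cE|\lesssim L^{-10}$. The mean-square bound follows from \eqref{eq:reduction} and Proposition~\ref{prop:meansquare}.
\end{proof}

\subsection{The lower bound}
\begin{proof}[Proof of Theorem~\ref{thm:tetra}]
Only the first inequality in \eqref{eq:twosided} remains. Let $t_0=\sqrt3\,a$, fix a nonzero $\psi\ge0$ in $C_c^\infty(1,2)$, and put
\[
\langle f\rangle=\int\psi(\lambda/L)e^{-it_0\lambda}f(\lambda)\,d\lambda .
\]
It suffices to show that $|\langle R\rangle|\gtrsim L^{3/2}$. By Proposition~\ref{prop:monotone}, outside $\cE$ the function $Z+CL^\ep\lambda$ is within $O(L^\ep)$ of an increasing function of size $O(L^{1+\ep})$. One integration by parts gives $\langle Z\rangle=O(L^{1+\ep})$. So we must bound $\langle\Theta\rangle$ from below.

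\emph{Long words.} Divide the basic arcs into arcs $I'$ of small fixed length $\delta$. In $W$ insert $\one_{I'}$ on both sides of every factor. Then multiply on the right by $\one_{I'}(P_{w_l}-P_{w_0})\one_{I'}$, where $w_0,w_l$ are the extreme vertices of each base cell. The sum $V$ of these operators over $I'$ is a smoothing contraction, and $V\equiv U$. Hence $\Theta(V)=\Theta(\lambda)+O(L^\ep)$.

The function $\Tr V(\lambda)^n$ is independent of $L$, and is $O(1+|\lambda|)$ on $\R$ uniformly in $n$. Apart from the phases of its moves, a word depends on $\lambda$ through $O(n)$ factors $\one_{I'}P_v\one_{I'}$, each of exponential type $O(\delta)$. So a closed word contributes $e^{i\lambda\xi\cdot\omega_0}$ times an entire function of exponential type $O(n\delta)$, where $\omega_0\in I'$. By Lemma~\ref{lem:geometry} and the Paley--Wiener theorem, all frequencies of $\Tr V^n$ are at least $cn$ when $\delta$ is small. If $cn\ge2t_0$, it follows that $\langle\Im\Tr V^n\rangle=O((Ln)^{-2})$. These terms contribute $O(1)$ in total.

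\emph{Short words.} For the finitely many other $n$ we have $\Tr V^n=\Tr U^n+O(L^\ep)$, and we use \eqref{eq:word}. Its amplitude is Lipschitz. Let $\theta_\xi$ be the direction of $\xi$. By stationary phase, a closed word contributes
\[
\epsilon\,b(\theta_\xi)\varphi(\theta_\xi)\Big(\frac\lambda{2\pi|\xi|}\Big)^{1/2}e^{i\lambda|\xi|-i\pi/4}+o(\lambda^{1/2}),
\]
where $\epsilon$ is $1$, $\frac12$ or $0$ according as $\theta_\xi$ is inside $I$, an endpoint of $I$, or outside $\bar I$. Only the words with $|\xi|=t_0$ affect $\langle\Theta\rangle$ at order $L^{3/2}$.

Such a vector $\xi$ is normal to one family of grid lines. Up to a symmetry and a cyclic shift, a line in this direction passes through the triangles
\[
ABC,\quad ACD,\quad CDA',\quad CA'B',\quad A'B'C'=ABC+\xi .
\]
It meets $AC$ and $CA'$ at the angle $\pi/6$, and $CD$ and $A'B'$ at right angles. Mark the grid points with the vertices of the tetrahedron. In a reflection the new point receives the mark of the discarded point. In a transmission it receives the mark missing from the current triangle. The word is closed exactly when $A',B',C'$ repeat the marks of $A,B,C$. This forces reflection at both normal crossings, and two reflections or two transmissions at the oblique ones. Consequently
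\[
|\langle\Theta\rangle|=c\,\big|\rr(\tfrac\pi2)^2\big(\rr(\tfrac\pi6)^2+\ttt(\tfrac\pi6)^2\big)\big|\,L^{3/2}+o(L^{3/2}),\qquad c>0 .
\]

Here $\beta=\pi/\arccos(1/3)$ lies in $(2.55,3)$. By \eqref{eq:rt}, $|\rr(\frac\pi2)|=|\cos(\beta\pi/2)|\ne0$. Also $\rr^2+\ttt^2$ vanishes only if $\tanh\beta\tau=|\cot(\beta\pi/2)|$. At $\theta=\pi/6$ we have $e^{2\tau}=3$, and
\[
\tanh\beta\tau>\frac{3^{5/2}-1}{3^{5/2}+1}>0.87,\qquad|\cot(\beta\pi/2)|<\cot(0.275\pi)<0.86 .
\]
So the coefficient of $L^{3/2}$ is nonzero.
\end{proof}

\subsection{Relation to earlier work and analytic dependencies}
From \cite{P} we take the edge invariant with its Kontorovich--Lebedev evaluation, the Nash bound, and the observation that all branches on the tetrahedron unfold to one line. The main theorem of \cite{P} and the propagation results of \cite{I} are not used.

The localization in Section~\ref{sec:riesz} is in the spirit of Frank and Geisinger \cite{FG}. Wedge solutions of the kind used in Section~\ref{sec:wedge} go back to Peters \cite{Pe} and Malyuzhinets \cite{Ma}. Corner solutions were glued into quasimodes for curvilinear polygons in \cite{LPPS,GMW} and for sloshing in certain triangular prisms in \cite{MSS}. Quantization by a transfer operator is due to Bogomolny \cite{B} and to Doron and Smilansky \cite{DS}. On a quantum graph the counting function is exactly a smooth term plus an eigenphase sum like $\Theta$ \cite{KS}, and Proposition~\ref{prop:monotone} is a one-sided substitute for that formula. The bound on $A$ in Proposition~\ref{prop:trace} is a discrete form of Kato's smoothness estimate \cite{K}. The final summations follow the classical treatment of the circle problem.

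The other outside inputs are Dahlberg's $L^2$ estimate, Krein's trace formula, Hardy space factorization, Selberg's polynomials and the mean value theorem for exponential sums.

\end{document}
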